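\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\zs}{z_{\mathrm{s}}}
\newcommand{\rs}{\varrho_{\mathrm{s}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Becker-D\"oring equations with diffusion]{Exponential convergence to equilibrium for the Becker-D\"oring equations with diffusion}
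\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Becker-D\"oring equations with size-dependent spatial diffusion in a bounded domain of any dimension, for arbitrarily large bounded data with an exponential tail. The diffusion coefficients need only be positive and bounded, so they may vanish arbitrarily fast for large clusters. We prove that the average mass selects the limiting equilibrium, and that every subcritical solution converges to it exponentially fast, uniformly in space. If the coagulation rates are unbounded, the exponent is the spectral gap of the linearized system, which we estimate explicitly. The proof combines the linearization strategy of Ca\~nizo and Lods with a functional built from the free energy and the $H^{-1}$ norm of the mass density. This functional shows that large clusters cannot survive in small saturated regions.

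\medskip
\noindent\textsc{Keywords:} Becker-D\"oring equations, degenerate diffusion, critical mass, spectral gap, exponential convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Becker-D\"oring equations with diffusion}

Let $\Omega\subset\R^n$, $n\geq1$, be a smooth, bounded, connected open set, normalized so that $|\Omega|=1$. We consider clusters which move in $\Omega$ by diffusion and which grow or shrink by one particle at a time. The concentration $c_i(t,x)\geq0$ of clusters of $i$ particles satisfies
\begin{subequations}\label{eq:BD}
\begin{align}
\partial_tc_i-d_i\Delta c_i&=W_{i-1}-W_i,\qquad i\geq2,\\
\partial_tc_1-d_1\Delta c_1&=-W_1-\sum_{k\geq1}W_k,\label{eq:BD1}
\end{align}
\end{subequations}
with homogeneous Neumann boundary conditions, where
\[
W_i=W_i(c):=a_ic_1c_i-b_{i+1}c_{i+1}.
\]
The positive numbers $a_i$, $b_i$ and $d_i$ are the coagulation, fragmentation and diffusion coefficients. Reactions preserve the number of particles, so that
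\begin{equation}\label{eq:rho}
\partial_t\rho=\Delta P,\qquad\text{where}\quad \rho:=\sum_{i\geq1}ic_i,\quad P:=\sum_{i\geq1}id_ic_i .
\end{equation}
In particular the \emph{mass} $\varrho:=\int_\Omega\rho\dd x$ does not depend on time.

Set $Q_1=1$ and $Q_{i+1}=a_iQ_i/b_{i+1}$. For $z\geq0$ the constant state $(Q_iz^i)_i$ annihilates every $W_i$, and its mass is
\[
R(z):=\sum_{i\geq1}iQ_iz^i .
\]
We write $\zs$ for the radius of convergence of this series and $\rs:=R(\zs)\in(0,\infty]$ for the \emph{critical mass}. A solution is \emph{subcritical} if $\varrho<\rs$. To each $\varrho>0$ we associate the number $z\in(0,\zs]$ and the equilibrium $\Q$ given by
\begin{equation}\label{eq:z}
R(z)=\min\{\varrho,\rs\},\qquad \Q_i:=Q_iz^i .
\end{equation}
Subcriticality concerns only the average of $\rho$. The local density of a subcritical solution may be far above $\rs$ in part of the domain.

The \emph{free energy}
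\[
V(c):=\int_\Omega\sum_{i\geq1}c_i\Big(\log\frac{c_i}{Q_i\zs^i}-1\Big)\dd x
\]
satisfies (see Appendix \ref{app:B})
\begin{equation}\label{eq:Hthm}
V(c(t))+\int_s^tD(t')\dd t'\leq V(c(s)),\qquad 0<s<t,
\end{equation}
where we retain only the following part of the dissipation:
\[
D:=\int_\Omega\Big(d_1\frac{|\nabla c_1|^2}{c_1}+D_{\mathrm r}\Big)\dd x,\qquad
D_{\mathrm r}:=\sum_{i\geq1}\Big(\sqrt{a_ic_1c_i}-\sqrt{b_{i+1}c_{i+1}}\Big)^2 .
\]

\subsection{Typical coefficients}

The usual models of nucleation theory (see \cite[Section 1.2]{CL}) take $a_i=i^\alpha$ and
\begin{equation}\label{eq:models}
b_i=a_i\Big(\zs+\frac{q}{i^{1-\mu}}\Big)\qquad\text{or}\qquad
b_i=\zs(i-1)^\alpha e^{\sigma i^\mu-\sigma(i-1)^\mu},
\end{equation}
with $q,\sigma>0$ and $0<\mu<1$. Diffusion-limited and reaction-limited growth in two and three dimensions give $\alpha\in\{0,\frac13,\frac12,\frac23\}$, and in all these cases $\rs<\infty$. Large clusters move slowly; for instance, the Stokes-Einstein law gives $d_i\propto i^{-1/3}$. It is therefore important not to assume $\inf_id_i>0$. The following assumption covers all of these examples, and it is in force throughout the paper.

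\begin{hyp}\label{hyp}
\leavevmode
\begin{enumerate}
\item There are $0\leq\alpha<1$ and $\underline a,\overline a>0$ with $\underline a\,i^\alpha\leq a_i\leq\overline a\,i^\alpha$ for all $i\geq1$.
\item The sequence $\beta_i:=b_i/a_i$ is nonincreasing for $i\geq N_0$, for some $N_0\geq3$, and has a positive limit.
\item There is $\overline d$ such that $0<d_i\leq\overline d$ for all $i\geq1$.
\end{enumerate}
\end{hyp}

Since $a_iQ_i=a_1\prod_{j=2}^i\beta_j^{-1}$, the limit in (2) is $\zs$. Moreover $Q_i^{1/i}\to1/\zs$, and $\beta_i\geq\zs$ for $i\geq N_0$.

\subsection{Main results}

We consider measurable initial data such that, for some $M,\nu>0$,
\begin{equation}\label{eq:data}
0\leq c_i(0,x)\leq Me^{-\nu i}\quad\text{for all } i\geq1,\qquad \varrho>0 .
\end{equation}
A \emph{solution} is a sequence of nonnegative functions $c_i\in C([0,\infty);L^1(\Omega))$ which satisfies \eqref{eq:BD} in the mild sense and is such that, for each finite $T$, $\sup_{t\leq T}\|c_i(t)\|_\infty$ decays exponentially in $i$. Every datum \eqref{eq:data} has exactly one solution (Appendix \ref{app:A}).

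Without the space variable the long-time behavior is well understood. Ball, Carr and Penrose \cite{BCP,BC} showed that the limit is the equilibrium \eqref{eq:z}, and that the excess mass escapes to infinite sizes when $\varrho>\rs$. For subcritical solutions, Jabin and Niethammer \cite{JN} obtained the rate $\exp(-Ct^{1/3})$, and Ca\~nizo and Lods \cite{CL} obtained an exponential rate. Weaker tails and sharper entropy inequalities are treated in \cite{MP,CEL1,CEL2}.

The system with diffusion was studied by Lauren\c cot and Wrzosek \cite{LW1,LW2}; see \cite{CP,LM} for more general coagulation-fragmentation models. In these works the free energy is used to show that limit points are constant equilibria. By itself this does not say \emph{which} equilibrium is reached, because mass may be lost as $t\to\infty$. Rates of convergence are known for finite reaction networks \cite{DFT}, and for the Aizenman-Bak model in one space dimension \cite{CaDF,DF}, but neither has a critical mass. The duality methods of \cite{CDF,BDF} and the recent work \cite{Bou} concern mass conservation and regularity on finite time intervals. To our knowledge, for \eqref{eq:BD} with $\rs<\infty$ and general diffusion coefficients, both the identification of the limit and the rate of convergence have remained open. We settle the two questions under Hypothesis \ref{hyp}.

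\begin{thm}[\textbf{Selection of the equilibrium}]\label{thm:select}
Let $c$ be the solution of \eqref{eq:BD} with datum \eqref{eq:data}, and define $\Q$ by \eqref{eq:z}. Then
\[
\lim_{t\to\infty}\|c_i(t)-\Q_i\|_{L^\infty(\Omega)}=0\qquad\text{for every } i\geq1 .
\]
If $\varrho\leq\rs$, then also $\sum_ii\|c_i(t)-\Q_i\|_{L^1(\Omega)}\to0$.
\end{thm}

For $\varrho<\rs$, let $\lambda$ be the spectral gap of the linearization of \eqref{eq:BD} at $\Q$, defined in \eqref{eq:lambda} below. Let $\gamma_\Omega$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$, and set
\begin{equation}\label{eq:B}
B:=\sup_{k\geq1}\Big(\sum_{j>k}\Q_j\Big)\Big(\sum_{j=1}^k\frac1{za_j\Q_j}\Big),\qquad M_2:=\sum_{i\geq1}i^2\Q_i .
\end{equation}
Up to the factor $z$, $B$ is the constant which governs the homogeneous problem in \cite{CL}.

\begin{thm}[\textbf{Exponential convergence}]\label{thm:main}
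Let $c$ be a subcritical solution of \eqref{eq:BD} with datum \eqref{eq:data}. There are $C,\eta,\lambda_\star>0$ such that
\begin{equation}\label{eq:main}
\sum_{i\geq1}e^{\eta i}\,\|c_i(t)-\Q_i\|_{L^\infty(\Omega)}\leq Ce^{-\lambda_\star t}\qquad\text{for all } t\geq0 .
\end{equation}
If $\alpha>0$, this holds with $\lambda_\star=\lambda$. Furthermore $B<\infty$ and
\[
\lambda\geq\Big(4B+\frac{M_2}{\gamma_\Omega d_1z}\Big)^{-1}.
\]
\end{thm}

The theorem requires no smallness of the data, no restriction on the dimension and no relation among the $d_i$. Only the mobility of monomers enters the lower bound on $\lambda$. The constants $C$ and $\eta$ (and $\lambda_\star$ when $\alpha=0$) depend on the solution and are not explicit, since one step of the proof uses compactness. We do not treat linear coagulation rates ($\alpha=1$), and we give no rate for $\varrho\geq\rs$.

\subsection{Method of proof}

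We follow the scheme of \cite{CL}, which goes back to work on the Boltzmann equation \cite{Mo,GMM}. A discrete Hardy inequality gives a spectral gap in a Hilbert space. The decay is then transferred to a larger space, in which the solution actually lives. Finally, a slower global estimate brings the solution into the linear regime.

The first two steps can be adapted to \eqref{eq:BD}. For the second, we perform the splitting behind \cite[Theorem 3.1]{CL} directly on the nonlinear system. We remove the clusters that are large at some time $t_0$, and we return each of them when it first becomes small. The removed population decays quickly, and what remains belongs to the Hilbert space.

The global step needs a different idea. In the homogeneous case, subcriticality keeps $c_1$ below $\zs$, and so large clusters evaporate. With diffusion, a dense cloud of almost immobile clusters can hold $c_1$ near $\zs$ on a small set while dissipating very little free energy. To exclude this we use
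\[
y(t):=\tfrac12\|\rho(t)-\varrho\|_{H^{-1}}^2,\qquad y'=-\int_\Omega(\rho-\varrho)P\dd x .
\]
This identity underlies the duality method \cite{PS,CDF}, where it provides $L^2$ bounds. Our observation is that, for large times, $P$ exceeds its equilibrium value by a fixed amount wherever $c_1$ is close to saturation. Hence $-y'$ controls exactly the mass that $D$ fails to control. As in \cite{Ca}, the non-integrability of $1/t$ then identifies the limit. A refinement shows that the relative free energy decays faster than any power of $t$. Since $\|\rho(t)\|_\infty$ grows at most polynomially, $c_1$ converges uniformly.

Section \ref{sec:linear} treats the linearized system and Section \ref{sec:bounds} gives pointwise bounds. Local exponential convergence is proved in Section \ref{sec:local}, and the global argument is in Section \ref{sec:global}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\overline w$ for the mean of $w$. Constants $C$ may depend on the coefficients, on $\Omega$ and on the solution, but not on $t$. We use standard properties of the Neumann heat semigroup $S_t$. It has a strictly positive kernel and is a contraction on each $L^p$. For $t>0$ it is compact on $L^1$ and from $L^\infty$ to $C(\overline\Omega)$. For $p\leq q$ and bounded $t$, $\|S_t\|_{L^p\to L^q}\leq Ct^{-\frac n2(\frac1p-\frac1q)}$. Thus, if $w$ is a solution or a nonnegative subsolution of $\partial_tw-d\Delta w=f$, then
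\begin{equation}\label{eq:smooth}
\|w(t)\|_\infty\leq C_d\,s^{-n/2}\|w(t-s)\|_1+s\sup_{[t-s,t]}\|f\|_\infty,\qquad 0<s\leq1 .
\end{equation}
The right-hand sides of \eqref{eq:BD} are bounded on finite time intervals. Hence, for positive times, each $c_i$ is continuous and locally in $W^{2,1}_p$ for all $p<\infty$, which justifies the uses of the chain rule below.

\section{The linearized equations with diffusion}\label{sec:linear}

\subsection{The linearized operator}

Let $\varrho<\rs$, so that $z<\zs$. If $c_i=\Q_i(1+h_i)$, the relation $za_i\Q_i=b_{i+1}\Q_{i+1}$ gives
\begin{equation}\label{eq:Wh}
W_i=za_i\Q_i\,(h_i+h_1-h_{i+1}+h_1h_i).
\end{equation}
Let $\mathcal H$ be the Hilbert space with norm $\|h\|_{\mathcal H}^2=\int_\Omega\sum_i\Q_ih_i^2\dd x$. Discarding the product $h_1h_i$ leads to a linear system whose Dirichlet form in $\mathcal H$ is $\E=\E_{\mathrm d}+\E_{\mathrm r}$, where
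\[
\E_{\mathrm d}(h):=\int_\Omega\sum_id_i\Q_i|\nabla h_i|^2\dd x,\qquad
\E_{\mathrm r}(h):=\int_\Omega\sum_iza_i\Q_i(h_{i+1}-h_i-h_1)^2\dd x .
\]
The form is unchanged if we add to $h$ a constant multiple of $\iota:=(i)_{i\geq1}$. We have $\|\iota\|_{\mathcal H}^2=M_2$, and $\langle h,\iota\rangle_{\mathcal H}$ is the mass of the perturbation. The \emph{spectral gap} is
\begin{equation}\label{eq:lambda}
\lambda:=\inf\big\{\E(h):\ \|h\|_{\mathcal H}=1,\ \langle h,\iota\rangle_{\mathcal H}=0\big\}.
\end{equation}

\subsection{Explicit estimates of the spectral gap}

We state a Hardy inequality in a form that also applies far from equilibrium; compare \cite{JN,CL,CEL1}.

\begin{lem}\label{lem:hardy}
Let $\zeta<\zs$. There is $C_\zeta$ such that, for all $s\in[0,\zeta]$ and all real sequences $(e_i)_i$ with $e_1=0$,
\[
\sum_ia_ie_i^2\leq C_\zeta\sum_i\big(\sqrt{a_is}\,e_i-\sqrt{b_{i+1}}\,e_{i+1}\big)^2 .
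\]
\end{lem}

\begin{proof}
Call $\delta_i$ the expression in parentheses, and put $x_i=\sqrt{b_i}\,|e_i|$ for $i\geq2$. Then $x_2=|\delta_1|$ and $x_{i+1}\leq|\delta_i|+(\zeta/\beta_i)^{1/2}x_i$. Since $\beta_i\geq\zs$ for all but finitely many $i$, iteration gives
\[
x_{i+1}\leq C\sum_{j\leq i}(\zeta/\zs)^{(i-j)/2}|\delta_j| .
\]
Young's convolution inequality and $a_i\leq Cb_i$ finish the proof.
\end{proof}

\begin{thm}[\textbf{Bound of the spectral gap}]\label{thm:gap}
Let $\varrho<\rs$, and let $\lambda_0$ be the infimum in \eqref{eq:lambda} restricted to $h$ independent of $x$. Then $B<\infty$ and
\begin{equation}\label{eq:gap}
\Big(4B+\frac{M_2}{\gamma_\Omega d_1z}\Big)^{-1}\leq\lambda\leq\min\Big\{\lambda_0,\ \frac{\gamma_\Omega}{M_2}\sum_ii^2d_i\Q_i\Big\}.
\end{equation}
In addition, for all $h\in\mathcal H$,
\begin{equation}\label{eq:weighted}
\int_\Omega\sum_ia_i\Q_ih_i^2\dd x\leq C\big(\E(h)+\|h\|_{\mathcal H}^2\big).
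\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{lem:hardy} with $s=z$ and $e_i=\sqrt{\Q_i}(h_i-ih_1)$ gives
\begin{equation}\label{eq:hardylin}
\sum_ia_i\Q_i(h_i-ih_1)^2\leq C\sum_iza_i\Q_i(h_{i+1}-h_i-h_1)^2 ,
\end{equation}
and \eqref{eq:weighted} follows.

We recall the weighted Hardy inequality (\cite{Mi}, \cite[Appendix A]{CL}). For positive sequences $(\mu_i)$ and $(\nu_i)$, the best constant $A\in(0,\infty]$ in $\sum_i\mu_i(\sum_{j\leq i}f_j)^2\leq A\sum_i\nu_if_i^2$ satisfies $B'\leq A\leq4B'$, where $B'=\sup_k(\sum_{j\geq k}\mu_j)(\sum_{j\leq k}\nu_j^{-1})$. Take $\mu_i=\Q_{i+1}$, $\nu_i=za_i\Q_i$ and $f_j=h_{j+1}-h_j-h_1$. Then $B'=B$ and $\sum_{j\leq i}f_j=h_{i+1}-(i+1)h_1$. By \eqref{eq:hardylin} $A$ is finite. Hence $B<\infty$ and $\|h-h_1\iota\|_{\mathcal H}^2\leq4B\,\E_{\mathrm r}(h)$.

If $h\perp\iota$, this and Poincar\'e's inequality yield
\begin{align*}
\|h\|_{\mathcal H}\leq\|h-\overline{h_1}\,\iota\|_{\mathcal H}
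&\leq\|h-h_1\iota\|_{\mathcal H}+M_2^{1/2}\|h_1-\overline{h_1}\|_2\\
&\leq\big(4B\,\E_{\mathrm r}(h)\big)^{1/2}+\Big(\frac{M_2\,\E_{\mathrm d}(h)}{\gamma_\Omega d_1z}\Big)^{1/2}.
\end{align*}
The lower bound follows by Cauchy-Schwarz. For the upper bound, $\lambda\leq\lambda_0$ is clear, and the other estimate comes from $h_i=i\varphi(x)$ with $\varphi$ a Neumann eigenfunction for $\gamma_\Omega$.
\end{proof}

\begin{rem}
For the coefficients \eqref{eq:models}, $M_2$ stays bounded as $z\uparrow\zs$. The lower bound in \eqref{eq:gap} can then degenerate only through $B$, whose behavior near saturation is studied in \cite[Section 2.4]{CL}.
\end{rem}

\section{Pointwise bounds on the size distribution}\label{sec:bounds}

In the homogeneous case one applies a maximum principle to the tail sums $\sum_{j\geq i}c_j$ (see \cite{CEL2}). These sums do not satisfy a closed system when the $d_i$ differ, so we work with the individual components. Given a bounded function $c_1\geq0$, an integer $N\geq1$ and a function $v_N$, consider the linear system
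\begin{equation}\label{eq:lin}
\partial_tv_i-d_i\Delta v_i=a_{i-1}c_1v_{i-1}-(a_ic_1+b_i)v_i+b_{i+1}v_{i+1}+f_i,\qquad i>N,
\end{equation}
with Neumann conditions and bounded sources $f_i$. A solution of \eqref{eq:BD} solves \eqref{eq:lin} with $f=0$. In the variables $G_i=a_iv_i$ the reaction terms become
\[
(\T G)_i:=a_i\big(c_1(G_{i-1}-G_i)+\beta_{i+1}G_{i+1}-\beta_iG_i\big).
\]

\begin{lem}[\textbf{Comparison}]\label{lem:comp}
Let $v$ solve \eqref{eq:lin} on $I=[t_0,t_1]$, with $\sup_I\|v_i\|_\infty$ decaying exponentially in $i$. Let $G_i\geq0$, $i\geq N$, be $C^1$ functions of $t$ alone. Assume that $a_Nv_N\leq G_N$ on $I\times\Omega$ and that, for $i>N$,
\[
G_i'\geq(\T G)_i+a_if_i\ \text{ on } I\times\Omega,\qquad a_iv_i(t_0)\leq G_i(t_0).
\]
Then $a_iv_i\leq G_i$ on $I\times\Omega$ for all $i>N$. The same holds for the truncated system in which $v_i=0$ for $i>K$.
\end{lem}

\begin{proof}
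Let $w_i=(v_i-G_i/a_i)_+$, so that $w_i\leq|v_i|$ and $w_N=0$. For $i>N$, Kato's inequality gives
\[
\ddt\int_\Omega w_i\leq\int_\Omega\big(a_{i-1}c_1w_{i-1}-a_ic_1w_i-b_iw_i+b_{i+1}w_{i+1}\big).
\]
The sum over $i$ converges absolutely and telescopes to a nonpositive quantity. Since $w(t_0)=0$, we get $w=0$.
\end{proof}

Suppose that $c_1\leq\zeta$ and that $G$ is positive, with $\theta_i:=G_i/G_{i-1}\leq1$. As $\beta_i\geq\beta_{i+1}\geq\zs$ for $i\geq N_0$, we have
\begin{equation}\label{eq:barrier}
(\T G)_i\leq a_iG_i\big[\zeta(\theta_i^{-1}-1)-\zs(1-\theta_{i+1})\big],\qquad i\geq N_0 .
\end{equation}
We also note that \eqref{eq:BD1} can be written as
\begin{equation}\label{eq:c1}
\partial_tc_1-d_1\Delta c_1=-2a_1c_1^2+a_2(2\beta_2-c_1)c_2+\sum_{i\geq3}a_i(\beta_i-c_1)c_i .
\end{equation}

\begin{lem}\label{lem:bounded}
Every solution satisfies $\sup_{i\geq1}\sup_{t\geq0}a_i\|c_i(t)\|_\infty<\infty$.
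\end{lem}

\begin{proof}
The right-hand side of \eqref{eq:c1} is nonpositive where $c_1\geq2\sup_i\beta_i$. Hence
\begin{equation}\label{eq:zeta0}
c_1\leq\zeta_0:=\max\big\{\|c_1(0)\|_\infty,\ 2\sup\nolimits_i\beta_i\big\}.
\end{equation}
For $i\geq2$ and $t\geq1$ it follows that
\[
c_i(t)\leq S_{d_i}c_i(t-1)+C_i\int_0^1S_{d_is}(c_{i-1}+c_{i+1})(t-s)\dd s .
\]
If $0\leq\frac1p-\frac1q\leq\frac1n$, then $\|S_{d_is}\|_{L^p\to L^q}\leq C_is^{-1/2}$. So if each $c_j$ is bounded in $L^p$ uniformly in time, the same is true in $L^q$. Mass conservation gives the case $p=1$, and after $n$ steps each $c_j$ is bounded in $L^\infty$ uniformly in time. To make the bound uniform in $j$, apply Lemma \ref{lem:comp} with $N=N_0$ and $G$ equal to a large constant, which is allowed by \eqref{eq:barrier}.
\end{proof}

The next lemma says that, without supersaturation, the size $i$ of a large cluster obeys $i^{1-\alpha}=o(t)$.

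\begin{lem}\label{lem:front}
Let $c$ be a solution with $\limsup_{t\to\infty}\|c_1(t)\|_\infty\leq\zs$. For each $\eps>0$ there are $C_\eps,\kappa_\eps>0$ such that
\begin{equation}\label{eq:tail}
\sum_{i^{1-\alpha}>\tau}i\,\|c_i(t)\|_\infty\leq C_\eps e^{-\kappa_\eps\tau}\qquad\text{whenever }\tau\geq\eps t .
\end{equation}
Consequently $\|\rho(t)\|_\infty\leq C(1+t)^{2/(1-\alpha)}$.
\end{lem}

\begin{proof}
Let $\eps'=\eps/(12\overline a)$ and choose $t_\eps$ such that $c_1\leq\zs+\eps'$ for $t\geq t_\eps$. For $\kappa\in(0,1]$ put
\[
G_i(t)=A\exp\big(-\kappa(i^{1-\alpha}-\eps t/2)\big).
\]
Then $\theta_i=e^{-s_i}$, where $s_i=\kappa(i^{1-\alpha}-(i-1)^{1-\alpha})$. The sequence $s_i$ is nonincreasing, $s_i\leq\kappa\min\{1,2i^{-\alpha}\}$, and $s_{i+1}/s_i\to1$. Using $e^s-1\leq s+s^2$ and $1-e^{-s}\geq s-s^2$ in \eqref{eq:barrier}, we find for $t\geq t_\eps$ and $i\geq N_0$
\[
(\T G)_i\leq2\overline a\kappa\Big[\eps'+\zs\Big(1-\frac{s_{i+1}}{s_i}\Big)+(2\zs+\eps')\kappa\Big]G_i .
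\]
For $\kappa$ small and $i>N$ with $N$ large, the bracket is at most $3\eps'$, so $(\T G)_i\leq G_i'$. We take $\kappa$ so small that also $a_ic_i\leq Ce^{-\kappa i}$ on $[0,t_\eps]$. For large $A$, Lemmas \ref{lem:comp} and \ref{lem:bounded} then give $a_ic_i\leq G_i$ for all $i$ and $t$.

If $i^{1-\alpha}>\tau\geq\eps t$, then $G_i\leq Ae^{-\kappa\tau/4}\exp(-\kappa i^{1-\alpha}/4)$, which proves \eqref{eq:tail}. The bound on $\rho$ follows from \eqref{eq:tail} with $\eps=1$, $\tau=t$, and from Lemma \ref{lem:bounded}.
\end{proof}

\section{Local exponential convergence}\label{sec:local}

We now show that uniform convergence of the monomer density, at an integrable rate, already implies the conclusion of Theorem \ref{thm:main}.

\begin{thm}[\textbf{Local exponential convergence}]\label{thm:local}
Let $c$ be a subcritical solution such that $\|c_1(t)-z\|_\infty$ tends to $0$ and is integrable on $(0,\infty)$. Then \eqref{eq:main} holds for some $C,\eta,\lambda_\star>0$, and with $\lambda_\star=\lambda$ if $\alpha>0$.
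\end{thm}

\begin{proof}
Fix $\zeta$ and $\theta$ with
\[
z/\zs<\zeta/\zs<\theta<\sqrt{z/\zs},
\]
and $t_0\geq1$ such that $c_1\leq\zeta$ for $t\geq t_0$. Choose $\theta_*\in[\theta,1)$ such that $a_ic_i\leq C\theta_*^i$ on $[0,t_0]$. For $N\geq N_0$ set
\[
\kappa:=(1-\theta_*)(\zs-\zeta/\theta_*)\inf_{i>N}a_i>0 .
\]
If $\alpha>0$, we take $N$ so large that $\kappa>\lambda$, and put $\lambda_\star=\lambda$. If $\alpha=0$, we take $N=N_0$ and $\lambda_\star=\min\{\lambda,\kappa/2\}$. In both cases $0<\lambda_\star\leq\lambda$ and $\lambda_\star<\kappa$. By \eqref{eq:barrier}, for $t\geq t_0$ and $i>N$,
\begin{equation}\label{eq:geo}
\T\big((\theta^j)_j\big)_i\leq0,\qquad \T\big((\theta_*^j)_j\big)_i\leq-\kappa\,\theta_*^i .
\end{equation}

\step{Step 1: the splitting.}
Put $p_i=0$ for $i\leq N$. For $i>N$ and $t\geq t_0$, let $p_i$ solve \eqref{eq:lin} with $f=0$ and $p_i(t_0)=c_i(t_0)$. We obtain $p$ as a limit of solutions of truncated systems, as in Appendix \ref{app:A}. Lemma \ref{lem:comp} and \eqref{eq:geo} provide the required uniform bound
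\begin{equation}\label{eq:p}
a_i|p_i|\leq Ce^{-\kappa t}\theta_*^i .
\end{equation}
The remainder $r:=c-p$ solves \eqref{eq:lin} with $f=0$, with $r_N=c_N$ bounded, and with $r_i(t_0)=0$ for $i>N$. Lemma \ref{lem:comp} therefore gives the better tail $a_i|r_i|\leq C\theta^i$.

Write $r_i=\Q_i(1+h_i)$. Since $\theta^2<z/\zs=\lim\Q_i^{1/i}$, the sequence $\Q_ih_i^2$ decays geometrically, uniformly in $t$ and $x$. In particular $h(t)\in\mathcal H$, although $c/\Q-1$ need not belong to $\mathcal H$.

Let $J_i=a_ic_1p_i-b_{i+1}p_{i+1}$. Then $W_i(c)=W_i(r)+J_i$, because $r_1=c_1$. Hence $r$ solves the nonlinear system \eqref{eq:BD} with only two additional sources, $g_N=-J_N$ in the $N$-th equation and $g_1=-\sum_{k\geq N}J_k$ in the first. By \eqref{eq:p} and mass conservation,
\begin{equation}\label{eq:sources}
\|g_1\|_\infty+\|g_N\|_\infty+|\langle h,\iota\rangle_{\mathcal H}|\leq Ce^{-\kappa t}.
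\end{equation}

\step{Step 2: decay in $\mathcal H$.}
Multiply the equation for $r_i$ by $h_i$, integrate and sum over $i$. The reaction terms are summable by the geometric decay, and the gradient terms by monotone convergence. Using \eqref{eq:Wh},
\[
\frac12\ddt\|h\|_{\mathcal H}^2=-\E(h)+\int_\Omega\sum_iza_i\Q_ih_1h_i(h_{i+1}-h_i-h_1)+\int_\Omega(g_1h_1+g_Nh_N).
\]
By Cauchy-Schwarz and \eqref{eq:weighted}, the cubic term is at most $\omega(t)(\E(h)+\|h\|_{\mathcal H}^2)$, where $\omega(t)=C\|c_1(t)-z\|_\infty$. By \eqref{eq:lambda} and \eqref{eq:sources}, $\E(h)\geq\lambda\|h\|_{\mathcal H}^2-Ce^{-2\kappa t}$. For $t$ so large that $\omega\leq1$, we obtain
\[
\frac12\ddt\|h\|_{\mathcal H}^2\leq(-\lambda+C\omega)\|h\|_{\mathcal H}^2+Ce^{-\kappa t}\|h\|_{\mathcal H}+Ce^{-2\kappa t}.
\]
Thus $Z:=e^{2\lambda_\star t}\|h\|_{\mathcal H}^2$ satisfies $Z'\leq C(\omega+e^{-(\kappa-\lambda_\star)t})(1+Z)$. The coefficient is integrable, so $Z$ is bounded. With $u:=c-\Q$ this gives
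\begin{equation}\label{eq:L2}
\|u_i(t)\|_2\leq Ce^{-\lambda_\star t}\qquad\text{for } i\leq N .
\end{equation}

\step{Step 3: uniform decay.}
We have $W_i(c)=a_ic_1u_i-b_{i+1}u_{i+1}+a_i\Q_iu_1$. So $u$ solves \eqref{eq:lin} with $f_i=(a_{i-1}\Q_{i-1}-a_i\Q_i)u_1$, and $a_i|f_i|\leq C\theta_*^i|u_1|$. For $T>t_0+1$ let
\[
K_T:=1+\sup_{t_0\leq t\leq T}\ \max_{i\leq N}\ e^{\lambda_\star t}\|u_i(t)\|_\infty<\infty .
\]
By \eqref{eq:geo}, $G_i=AK_Te^{-\lambda_\star t}\theta_*^i$ satisfies $G_i'-(\T G)_i\geq(\kappa-\lambda_\star)G_i$. For a large $A$ independent of $T$, Lemma \ref{lem:comp} applies to $\pm u$ and gives
\begin{equation}\label{eq:KT}
a_i\|u_i(t)\|_\infty\leq CK_Te^{-\lambda_\star t}\theta_*^i\qquad\text{for } i\geq1,\ t_0\leq t\leq T .
\end{equation}
The right-hand sides of the first $N$ equations in \eqref{eq:BD} are therefore bounded by $CK_Te^{-\lambda_\star t}$. From \eqref{eq:smooth} and \eqref{eq:L2} we get $K_T\leq C_s+CsK_T$ for every $s\in(0,1]$, with constants independent of $T$. Choosing $s$ small shows that $K_T$ is bounded. Now \eqref{eq:KT} gives \eqref{eq:main} for any $\eta<\log(1/\theta_*)$.
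\end{proof}

\section{Global convergence}\label{sec:global}

In this section $c$ is the solution with an arbitrary datum \eqref{eq:data}.

\subsection{Convergence of each component}

The convergence statement below follows the invariance argument of \cite{BCP,LW2}. We give the proof because we need uniform convergence and the one-sided bounds on $c_1$.

\begin{prp}\label{prp:weak}
We have $\int_1^\infty D\dd t<\infty$. There is $\tilde z\in[0,\zs]$ with $R(\tilde z)\leq\varrho$ such that, as $t\to\infty$, $c_1\to\tilde z$ in $L^1$ and $c_i\to Q_i\tilde z^i$ in $L^\infty$ for each $i\geq2$. Moreover,
\begin{equation}\label{eq:onesided}
\liminf_{t\to\infty}\,\inf_\Omega c_1\geq\tilde z,\qquad \limsup_{t\to\infty}\,\sup_\Omega c_1\leq\zs .
\end{equation}
\end{prp}

\begin{proof}
By Lemma \ref{lem:bounded}, the $c_i$ are bounded by a common constant. Distinguishing whether or not $c_i\geq e^{-\eps i}$, we find for any $\eps>0$
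\[
c_i|\log c_i|\leq(C+\eps i)c_i+Ce^{-\eps i/2}.
\]
Also $\log(Q_i\zs^i)=o(i)$. Since the mass is fixed, the contribution of the sizes $i>K$ to $V(c(t))$ tends to $0$ as $K\to\infty$, uniformly in $t$. Hence $V(c(t))$ is bounded, and by \eqref{eq:Hthm} it converges and $D$ is integrable. Furthermore, $V$ passes to the limit when each component converges in $L^1$.

The right-hand side of the $i$-th equation is bounded in $L^\infty$ if $i\geq2$, and in $L^1$ if $i=1$, uniformly in time. In the corresponding norm, $c_i(t)=S_{d_is}c_i(t-s)+O(s)$. It follows that $\{c_i(t):t\geq1\}$ is precompact in $L^1$, and in $C(\overline\Omega)$ if $i\geq2$, and that $c_i$ is uniformly continuous in time with values in $L^1$.

Let $t_k\to\infty$. Along a subsequence, $c_i(t_k+\cdot)\to c_i^\infty$ in $C([0,1];L^1)$ for every $i$. By \eqref{eq:zeta0} and Poincar\'e's inequality,
\begin{equation}\label{eq:poinc}
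\|c_1-\overline{c_1}\|_2^2\leq CD .
\end{equation}
As $\int_{t_k}^{t_k+1}D\to0$, the function $c_1^\infty(t)$ is constant in $x$ and $W_i(c^\infty(t))=0$, for almost every $t$ and then, by continuity, for every $t$. Hence $c_i^\infty(0)=Q_i\tilde z^i$ for some $\tilde z\geq0$. Fatou's lemma gives $R(\tilde z)\leq\varrho$, so $\tilde z\leq\zs$. In addition,
\[
\lim_{t\to\infty}V(c(t))=\sum_iQ_i\tilde z^i\big(i\log(\tilde z/\zs)-1\big).
\]
Each term is strictly decreasing in $\tilde z\in[0,\zs]$. So $\tilde z$ does not depend on the sequence $(t_k)$, and the convergence statements follow.

Where $c_1<\tilde z$, all terms with $i\geq N_0$ in \eqref{eq:c1} are nonnegative, and the finitely many others are bounded. Thus $w=(\tilde z-c_1)_+$ satisfies $\partial_tw-d_1\Delta w\leq C$. Since $\|w(t)\|_1\to0$, letting $t\to\infty$ and then $s\to0$ in \eqref{eq:smooth} gives $\|w(t)\|_\infty\to0$. The same argument applies to $w=(c_1-\zs-\eps)_+$ for each $\eps>0$, because $\beta_i\leq\zs+\eps$ for all but finitely many $i$. This proves \eqref{eq:onesided}.
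\end{proof}

In particular, Lemma \ref{lem:front} applies to every solution.

\subsection{The mass of the limit}

In this subsection we suppose that $\tilde z<\zs$. Fix $\zeta\in(\tilde z,\zs)$ and split the domain into
\[
\Omega^+(t):=\{c_1(t)>\zeta\},\qquad\Omega^-(t):=\{c_1(t)\leq\zeta\}.
\]
Proposition \ref{prp:weak} gives $|\Omega^+(t)|\to0$. We measure the mass in $\Omega^+$, and the distance to local equilibrium in $\Omega^-$, by
\[
m(t):=\int_{\Omega^+}\rho\dd x,\qquad \Y(t):=\int_{\Omega^-}\sum_iie_i^2\dd x,\qquad e_i:=\sqrt{c_i}-\sqrt{Q_ic_1^i}\,.
\]
The dissipation controls the second quantity.

\begin{lem}\label{lem:Y}
We have
\begin{equation}\label{eq:YL1}
\int_{\Omega^-}\sum_ii\,|c_i-Q_ic_1^i|\dd x\leq C\Y^{1/2}.
\end{equation}
For each $\eps>0$ there are $C_\eps,\kappa_\eps>0$ such that, with $C$ independent of $\eps$,
\begin{equation}\label{eq:YD}
\Y(t)\leq C\tau D(t)+C_\eps e^{-\kappa_\eps\tau}\qquad\text{whenever }\tau\geq\eps t .
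\end{equation}
\end{lem}

\begin{proof}
Since $|c_i-Q_ic_1^i|=|e_i|\big(\sqrt{c_i}+\sqrt{Q_ic_1^i}\big)$, \eqref{eq:YL1} follows from Cauchy-Schwarz and the bound $\int_{\Omega^-}(\rho+R(c_1))\leq\varrho+R(\zeta)$.

Next, $e_1=0$ and
\[
\sqrt{a_ic_1}\,e_i-\sqrt{b_{i+1}}\,e_{i+1}=\sqrt{a_ic_1c_i}-\sqrt{b_{i+1}c_{i+1}} .
\]
Lemma \ref{lem:hardy} with $s=c_1(t,x)$ gives $\sum_ia_ie_i^2\leq CD_{\mathrm r}$ on $\Omega^-$. For $i^{1-\alpha}\leq\tau$ we use $i\leq\tau a_i/\underline a$. For the remaining sizes we use $e_i^2\leq c_i+Q_i\zeta^i$, the bound \eqref{eq:tail}, and the geometric decay of $Q_i\zeta^i$.
\end{proof}

To control $m$, let $U(t)$ be the solution with zero mean of the Neumann problem $-\Delta U=\rho-\varrho$, and set
\[
y(t):=\frac12\int_\Omega|\nabla U|^2=\frac12\int_\Omega U(\rho-\varrho).
\]
The functions $\rho$ and $P$ are bounded on finite time intervals and continuous in time with values in $L^1$. By elliptic regularity $U(0)\in L^\infty$, and \eqref{eq:rho} gives
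\begin{equation}\label{eq:U}
U(t)=U(0)+\int_0^t(\overline P-P)\dd s,\qquad y'=-\int_\Omega(\rho-\varrho)(P-\Phi)\dd x
\end{equation}
for any constant $\Phi$. We choose $\Phi:=\sum_iid_iQ_i\tilde z^i$, and we put $E:=\sum_ii|c_i-Q_i\tilde z^i|$.

\begin{lem}\label{lem:y}
Let $\delta=d_1(\zeta-\tilde z)/2$. For all large $t$,
\begin{equation}\label{eq:y}
y'\leq-\delta m+C|\Omega^+|+C\int_{\Omega^-}E\dd x .
\end{equation}
If $R(\tilde z)=\varrho$, this also holds with $\min\{E,E^2\}$ in place of $E$.
\end{lem}

\begin{proof}
Choose $K$ with $\sum_{i>K}id_iQ_i\tilde z^i\leq\delta/2$. The components $c_2,\dots,c_K$ converge uniformly, so for large $t$ we have on $\Omega^+$
\[
P-\Phi\geq d_1(\zeta-\tilde z)+\sum_{i=2}^Kid_i(c_i-Q_i\tilde z^i)-\frac\delta2\geq\delta .
\]
At points of $\Omega^+$ where $\rho\geq\varrho$, this gives $(\rho-\varrho)(P-\Phi)\geq\delta(\rho-\varrho)$. Where $\rho<\varrho$, both factors are bounded, because $P\leq\overline d\rho$. Hence $(\rho-\varrho)(P-\Phi)\geq\delta\rho-C$ on all of $\Omega^+$.

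On $\Omega^-$ we use $|P-\Phi|\leq\overline dE$. Where $\rho<\varrho$, the product is at least $-\varrho\overline dE$. Where $\rho\geq\varrho$, we have $0\leq\rho-\varrho\leq\rho-R(\tilde z)\leq E$ and $P-\Phi\geq-\Phi$, so the product is at least $-\Phi E$. This proves \eqref{eq:y}. If $R(\tilde z)=\varrho$, then $|\rho-\varrho|\leq E$, and the product is also at least $-\overline dE^2$.
\end{proof}

\begin{prp}\label{prp:mass}
If $\tilde z<\zs$, then $R(\tilde z)=\varrho$.
\end{prp}

\begin{proof}
We have $\varrho-R(\tilde z)=\int_\Omega(\rho-R(\tilde z))\leq m+\int_{\Omega^-}E$. The function $R$ is Lipschitz on $[0,\zeta]$. So \eqref{eq:YL1}, and \eqref{eq:YD} with $\eps=1$ and $\tau=t$, give
\[
\int_{\Omega^-}E\leq C\Y^{1/2}+C\|c_1-\tilde z\|_1\leq C(tD)^{1/2}+o(1)\qquad\text{as } t\to\infty .
\]
Together with \eqref{eq:y} this yields
\[
\delta\big(\varrho-R(\tilde z)\big)\leq-y'+C(tD)^{1/2}+o(1).
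\]
Integrate from a fixed large $t_1$ to $T$ and divide by $T$. Since $y\geq0$, the first term contributes at most $y(t_1)/T$. The second contributes at most $C\big(\int_{t_1}^T\frac tTD\dd t\big)^{1/2}$, which tends to $0$ by dominated convergence. Hence $\varrho\leq R(\tilde z)$, and the reverse inequality is in Proposition \ref{prp:weak}.
\end{proof}

If $\varrho<\rs$, then $R(\tilde z)\leq\varrho$ forces $\tilde z<\zs$, and so $R(\tilde z)=\varrho$. If $\varrho\geq\rs$, Proposition \ref{prp:mass} excludes $\tilde z<\zs$. Thus $\tilde z=z$ in all cases. When $\varrho\leq\rs$, the solution and its componentwise limit have the same mass, and Scheff\'e's lemma gives
\begin{equation}\label{eq:strong}
\sum_ii\,\|c_i(t)-\Q_i\|_1\to0 .
\end{equation}

\subsection{Decay faster than any power}

Now let $\varrho<\rs$, and keep the notation of the previous subsection, with $\tilde z=z>0$. The relative free energy
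\[
H:=\int_\Omega\sum_i\Big(c_i\log\frac{c_i}{\Q_i}-c_i+\Q_i\Big)\dd x
\]
differs from $V$ by a constant, so it satisfies \eqref{eq:Hthm}.

\begin{prp}\label{prp:fast}
If $\varrho<\rs$, then $H(t)$ and $\|c_1(t)-z\|_\infty$ are $O(t^{-k})$ for every $k>0$.
\end{prp}

\begin{proof}
Set
\[
X:=\sum_ii\big(\sqrt{c_i}-\sqrt{\Q_i}\big)^2,\qquad\X:=\int_\Omega X\dd x .
\]
Writing $c_i-\Q_i=(\sqrt{c_i}-\sqrt{\Q_i})^2+2\sqrt{\Q_i}(\sqrt{c_i}-\sqrt{\Q_i})$, we find
\begin{equation}\label{eq:X}
E\leq X+2\sqrt{\varrho X},\qquad|\rho-\varrho-X|\leq2\sqrt{\varrho X}.
\end{equation}
In particular $\min\{E,E^2\}\leq CX$. Below, constants without the index $\eps$ do not depend on $\eps$.

\step{Step 1: the dissipations of $H$ and $y$ control $\X$.}
For large $t$ we have $\overline{c_1}\leq(z+\zeta)/2$, so \eqref{eq:poinc} gives $|\Omega^+|\leq CD$. Since $R'\geq1$, mass conservation and \eqref{eq:YL1} imply
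\[
|\overline{c_1}-z|\leq|R(\overline{c_1})-\varrho|\leq\int_\Omega|R(\overline{c_1})-\rho|
\leq m+C|\Omega^+|+C\|c_1-\overline{c_1}\|_1+C\Y^{1/2}.
\]
Therefore $\|c_1-z\|_2^2\leq C(m^2+\Y+D)$. On $\Omega^-$ we have
\[
\sum_ii\Big(\sqrt{Q_ic_1^i}-\sqrt{\Q_i}\Big)^2\leq(\sqrt{c_1}-\sqrt z)^2\sum_ii^3Q_i\zeta^{i-1}\leq C|c_1-z|^2,
\]
and hence
\begin{equation}\label{eq:Xminus}
\int_{\Omega^-}X\leq2\Y+C\|c_1-z\|_2^2\leq C(m^2+\Y+D).
\end{equation}
By \eqref{eq:strong}, $m\leq\int_\Omega E+\varrho|\Omega^+|\to0$. We may thus absorb the term $m^2$ when we insert \eqref{eq:Xminus} in the second form of Lemma \ref{lem:y}. For large $t$ this gives
\[
\tfrac\delta2\,m\leq-y'+C(\Y+D).
\]
On $\Omega^+$ we have $X\leq\rho+\varrho$, so $\X\leq C(m+\Y+D)$. Combining the last two bounds with \eqref{eq:YD}, we obtain $K_1,K_2>0$ and $t_1$, all independent of $\eps$, such that
\begin{equation}\label{eq:key}
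\X\leq K_1\tau D-K_2y'+C_\eps e^{-\kappa_\eps\tau}\qquad\text{for a.e. } t\geq t_1\text{ and all }\tau\geq\max\{1,\eps t\}.
\end{equation}

\step{Step 2: $\X$ controls $H$ and $y$.}
For $r\geq0$,
\[
(\sqrt r-1)^2\leq r\log r-r+1\leq C(1+\log_+r)(\sqrt r-1)^2 .
\]
By Lemma \ref{lem:bounded}, $\log_+(c_i/\Q_i)\leq Ci$. Consequently
\begin{equation}\label{eq:HX}
\|c_1-z\|_1^2\leq CH,\qquad H\leq C\X .
\end{equation}
Since $X\geq0$, \eqref{eq:X} and Poincar\'e's inequality give
\[
2y=\int_\Omega U(\rho-\varrho)\leq\X\sup_\Omega U+C\|U\|_2\,\X^{1/2}\leq\X\sup_\Omega U+Cy^{1/2}\X^{1/2}.
\]
So $y\leq C(1+\sup_\Omega U)\X$. Only an upper bound on $U$ is needed here. By \eqref{eq:strong}, $\overline P\to\Phi$. By Proposition \ref{prp:weak}, including the first bound in \eqref{eq:onesided}, $\liminf_t\inf_\Omega P\geq\Phi$. The first identity in \eqref{eq:U} then shows that $\sup_\Omega U(t)=o(t)$. Thus
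\begin{equation}\label{eq:yX}
y(t)\leq o(t)\,\X(t)\qquad\text{as } t\to\infty .
\end{equation}

\step{Step 3: iteration on dyadic intervals.}
Fix $\eps\in(0,1)$. For $T\geq T_\eps$ large, take $\tau=2\eps T$ and consider on $[T,2T]$ the function
\[
F:=K_1\tau H+K_2y .
\]
By \eqref{eq:HX} and \eqref{eq:yX}, $F\leq K_3\tau\X$ on this interval, with $K_3$ independent of $\eps$. Let $r_T=C_\eps Te^{-2\kappa_\eps\eps T}$. From \eqref{eq:Hthm} and \eqref{eq:key},
\[
F(2T)+\frac1{K_3\tau}\int_s^{2T}F\dd t\leq F(s)+r_T\qquad\text{for } T\leq s\leq2T .
\]
In particular $F\geq F(2T)-r_T$ on $[T,2T]$. Inserting this in the case $s=T$, we get
\[
F(2T)\leq2K_3\eps\big(F(T)+r_T\big)+r_T .
\]
The function $\Psi(T):=2K_1\eps TH(T)+K_2y(T)$ satisfies $\Psi(T)=F(T)$ and $\Psi(2T)\leq2F(2T)$. Hence
\[
\Psi(2T)\leq4K_3\eps\,\Psi(T)+Cr_T .
\]
Given $k$, choose $\eps$ with $4K_3\eps\leq2^{-k-1}$. Since $r_T$ is exponentially small, $\Psi(2^jT_\eps)=O(2^{-jk})$. As $H$ is nonincreasing, $H(t)=O(t^{-k})$.

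\step{Step 4: uniform convergence of $c_1$.}
By Lemma \ref{lem:front}, the right-hand side of \eqref{eq:c1} is bounded by $C\|\rho\|_\infty\leq Ct^{2/(1-\alpha)}$ for $t\geq1$. From \eqref{eq:smooth} and \eqref{eq:HX},
\[
\|c_1(t)-z\|_\infty\leq Cs^{-n/2}H(t-1)^{1/2}+Cs\,t^{2/(1-\alpha)},\qquad 0<s\leq1,\ t\geq2 .
\]
Take $s=t^{-k-2/(1-\alpha)}$ and use Step 3 with a sufficiently large exponent.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:select}]
We showed after Proposition \ref{prp:mass} that $\tilde z=z$, and that \eqref{eq:strong} holds when $\varrho\leq\rs$. Uniform convergence of $c_i$ for $i\geq2$ is in Proposition \ref{prp:weak}. For $c_1$ it follows from \eqref{eq:onesided} if $\varrho\geq\rs$, and from Proposition \ref{prp:fast} if $\varrho<\rs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prp:fast} and \eqref{eq:zeta0}, the assumptions of Theorem \ref{thm:local} hold, which gives \eqref{eq:main}. The statements on $B$ and $\lambda$ are in Theorem \ref{thm:gap}.
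\end{proof}

\appendix

\section{Existence and uniqueness}\label{app:A}

We refer to \cite{LW1} for the Cauchy problem in general. The following short proof covers the class of solutions used here.

\begin{prp}
Every datum \eqref{eq:data} has a unique solution. It satisfies \eqref{eq:rho} in the weak sense, and $c_i>0$ on $(0,\infty)\times\overline\Omega$ for all $i$.
\end{prp}

\begin{proof}
Keep the first $K\geq N_0$ equations and set $c_i=0$ for $i>K$. This finite system is quasi-positive and has a nonnegative local solution, for which \eqref{eq:c1} and \eqref{eq:zeta0} remain valid. Let
\[
G_i(t)=A\exp\big(\Lambda t-\eta(t)i\big),\qquad\eta(t)=\tfrac\nu2e^{-t}.
\]
For $2\leq i<N_0$ we have $(\T G)_i\leq CG_i$. For $i\geq N_0$, \eqref{eq:barrier} with $\zeta=\zeta_0$ gives $(\T G)_i\leq C\eta(t)i^\alpha G_i$. Since $\alpha<1$, both are at most $(\Lambda+\eta(t)i)G_i=G_i'$ when $\Lambda$ is large. For large $A$, Lemma \ref{lem:comp} with $N=1$ gives $a_ic_i\leq G_i$, uniformly in $K$. The truncated solutions are therefore global, and their right-hand sides are bounded on finite time intervals. By compactness of $S_t$, a subsequence converges in $C([0,T];L^1)$ for every $i$ and $T$. The bound by $G$ lets us pass to the limit in the series, and we obtain a solution. For any solution, exponential decay in $i$ allows us to multiply the equations by $i$ and add them, which gives \eqref{eq:rho}.

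Let $c$ and $\tilde c$ be two solutions and $w=c-\tilde c$. For $i\geq2$, $w$ solves \eqref{eq:lin} with $f_i=(a_{i-1}\tilde c_{i-1}-a_i\tilde c_i)w_1$. Apply Kato's inequality to $|w_i|$, multiply by $i$ and sum. On $[0,T]$ this gives
\[
\ddt\sum_{i\geq2}i\|w_i\|_1\leq C_T\sum_{i\geq1}a_i\|w_i\|_1 .
\]
By \eqref{eq:c1}, the derivative of $\|w_1\|_1$ obeys the same bound. Since $a_i\leq\overline ai$, Gronwall's lemma proves uniqueness.

Finally, the loss term in each equation is $c_i$ times a function which is bounded on finite time intervals. Some $c_j(0)$ is nonzero, so $c_j>0$ for $t>0$ by positivity of the heat kernel. The gain terms $b_{i+1}c_{i+1}$ carry positivity down to $c_1$, and the gain terms $a_{i-1}c_1c_{i-1}$ carry it up to every size.
\end{proof}

\section{The free energy inequality}\label{app:B}

We prove \eqref{eq:Hthm}. Let $\psi_i=\log(c_i/(Q_i\zs^i))$, which is bounded on $[s,t]\times\Omega$ for each $i$ when $s>0$. For $K\geq2$,
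\begin{multline*}
\ddt\int_\Omega\sum_{i\leq K}c_i(\psi_i-1)=-\sum_{i\leq K}d_i\int_\Omega\frac{|\nabla c_i|^2}{c_i}
+\int_\Omega\sum_{i<K}W_i(\psi_{i+1}-\psi_i-\psi_1)\\
-\int_\Omega\Big(W_K\psi_K+\psi_1\sum_{k\geq K}W_k\Big).
\end{multline*}
With $\xi=a_ic_1c_i$ and $\xi'=b_{i+1}c_{i+1}$,
\[
W_i(\psi_{i+1}-\psi_i-\psi_1)=-(\xi-\xi')\log(\xi/\xi')\leq-\big(\sqrt\xi-\sqrt{\xi'}\big)^2 .
\]
For the last integral we use
\[
-W_K\psi_K\leq a_Kc_1c_K|\psi_K|+b_{K+1}c_{K+1}(\psi_K)_+ .
\]
On $[s,t]$ the $c_K$ decay exponentially in $K$, while $(\psi_K)_+\leq CK$ and $c_K|\psi_K|\leq C\sqrt{c_K}+CKc_K$. So this upper bound tends to $0$ uniformly, as does $\psi_1\sum_{k\geq K}W_k$. Integrating in time and letting $K\to\infty$ gives \eqref{eq:Hthm}.

\begin{thebibliography}{99}

\bibitem{BC} J.~M. Ball and J.~Carr. Asymptotic behaviour of solutions to the Becker-D\"oring equations for arbitrary initial data. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988), 109--116.

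\bibitem{BCP} J.~M. Ball, J.~Carr and O.~Penrose. The Becker-D\"oring cluster equations: basic properties and asymptotic behaviour of solutions. \emph{Comm. Math. Phys.} 104 (1986), 657--692.

\bibitem{Bou} H.~Bouton. Absence of gelation and regularity for coagulation-fragmentation-diffusion equations with critical coagulation rate in low dimension. arXiv:2609.22399 (2026).

\bibitem{BDF} M.~Breden, L.~Desvillettes and K.~Fellner. Smoothness of moments of the solutions of discrete coagulation equations with diffusion. \emph{Monatsh. Math.} 183 (2017), 437--463.

\bibitem{Ca} J.~A. Ca\~nizo. Convergence to equilibrium for the discrete coagulation-fragmentation equations with detailed balance. \emph{J. Stat. Phys.} 129 (2007), 1--26.

\bibitem{CDF} J.~A. Ca\~nizo, L.~Desvillettes and K.~Fellner. Regularity and mass conservation for discrete coagulation-fragmentation equations with diffusion. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 639--654.

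\bibitem{CEL1} J.~A. Ca\~nizo, A.~Einav and B.~Lods. Trend to equilibrium for the Becker-D\"oring equations: an analogue of Cercignani's conjecture. \emph{Anal. PDE} 10 (2017), 1663--1708.

\bibitem{CEL2} J.~A. Ca\~nizo, A.~Einav and B.~Lods. Uniform moment propagation for the Becker-D\"oring equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 995--1015.

\bibitem{CL} J.~A. Ca\~nizo and B.~Lods. Exponential convergence to equilibrium for subcritical solutions of the Becker-D\"oring equations. \emph{J. Differential Equations} 255 (2013), 905--950.

\bibitem{CaDF} J.~A. Carrillo, L.~Desvillettes and K.~Fellner. Exponential decay towards equilibrium for the inhomogeneous Aizenman-Bak model. \emph{Comm. Math. Phys.} 278 (2008), 433--451.

\bibitem{CP} J.-F. Collet and F.~Poupaud. Asymptotic behaviour of solutions to the diffusive fragmentation-coagulation system. \emph{Phys. D} 114 (1998), 123--146.

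\bibitem{DF} L.~Desvillettes and K.~Fellner. Large time asymptotics for a continuous coagulation-fragmentation model with degenerate size-dependent diffusion. \emph{SIAM J. Math. Anal.} 41 (2010), 2315--2334.

\bibitem{DFT} L.~Desvillettes, K.~Fellner and B.~Q. Tang. Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks. \emph{SIAM J. Math. Anal.} 49 (2017), 2666--2709.

\bibitem{GMM} M.~P. Gualdani, S.~Mischler and C.~Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{JN} P.-E. Jabin and B.~Niethammer. On the rate of convergence to equilibrium in the Becker-D\"oring equations. \emph{J. Differential Equations} 191 (2003), 518--543.

\bibitem{LM} Ph.~Lauren\c cot and S.~Mischler. The continuous coagulation-fragmentation equations with diffusion. \emph{Arch. Ration. Mech. Anal.} 162 (2002), 45--99.

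\bibitem{LW1} Ph.~Lauren\c cot and D.~Wrzosek. The Becker-D\"oring model with diffusion. I. Basic properties of solutions. \emph{Colloq. Math.} 75 (1998), 245--269.

\bibitem{LW2} Ph.~Lauren\c cot and D.~Wrzosek. The Becker-D\"oring model with diffusion. II. The long time behaviour. \emph{J. Differential Equations} 148 (1998), 268--291.

\bibitem{Mi} L.~Miclo. An example of application of discrete Hardy's inequalities. \emph{Markov Process. Related Fields} 5 (1999), 319--330.

\bibitem{Mo} C.~Mouhot. Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials. \emph{Comm. Math. Phys.} 261 (2006), 629--672.

\bibitem{MP} R.~W. Murray and R.~L. Pego. Algebraic decay to equilibrium for the Becker-D\"oring equations. \emph{SIAM J. Math. Anal.} 48 (2016), 2819--2842.

\bibitem{PS} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.

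\end{thebibliography}

\end{document}
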